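\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\ep}{\varepsilon}
\newcommand{\tcl}{\operatorname{tcl}}
\newcommand{\E}{\mathbb{E}}

\title{Sharp constants for clique subdivisions in $K_{s,t}$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $t\ge s\ge3$, we show that every $K_{s,t}$-free graph with average degree $d$ contains a subdivision of a clique of order $(\sqrt2-o(1))\big(d^s/(t-s+1)\big)^{1/(2s-2)}$. This also holds for $s=2$ as $t\to\infty$, and it is uniform in $t\le d$. Liu and Montgomery had proved such a bound with a small constant depending on $s$ and $t$. Our bound is asymptotically sharp for $K_{3,3}$, for $K_{2,t}$ as $t\to\infty$, and for every fixed $s$ when $\log d\ll t\ll d$. In $C_4$-free graphs we find a subdivision of a clique of order $(6/7-o(1))d$, and we show that the natural strengthening of Mader's conjecture to $(1-o(1))d$ is false.
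\end{abstract}

\section{Introduction}
An \emph{$H$-subdivision} is obtained from a graph $H$ by replacing its edges with internally disjoint paths. The original vertices are its \emph{core} vertices. Let $\tcl(G)$ be the largest $k$ for which $G$ contains a $K_k$-subdivision. Bollob\'as and Thomason~\cite{BT}, and Koml\'os and Szemer\'edi~\cite{KS}, proved that average degree $d$ forces $\tcl(G)=\Omega(\sqrt d)$, and complete bipartite graphs show that this order is correct.

Mader~\cite{M} conjectured that the bound becomes linear in $d$ for $C_4$-free graphs. After work of K\"uhn and Osthus~\cite{KO1} and of Balogh, Liu and Sharifzadeh~\cite{BLS}, this was proved by Liu and Montgomery~\cite{LM}. They showed, for all $t\ge s\ge2$, that $K_{s,t}$-free graphs satisfy $\tcl(G)\ge c(s,t)d^{s/(2s-2)}$, where their constant $c(s,t)$ is at most $1/(10^5t)$. Hou, Jin, Yang and Yang~\cite{HJYY} later found balanced subdivisions of the same order of magnitude. Im, Kim, Kim and Liu~\cite{IKKL}, and Yang and Yang~\cite{YY}, gave bounds for general graphs in terms of the smallest dense subgraph. None of these results addresses the leading constant, which is our subject.

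For $d>0$ and $t\ge s\ge2$, put
\[
n_0=\Big(\frac{d^s}{t-s+1}\Big)^{1/(s-1)}.
\]
F\"uredi's bound~\cite{F1} for the Tur\'an number of a fixed $K_{s,t}$ says that a $K_{s,t}$-free graph with average degree $d$ has at least $(1-o(1))n_0$ vertices. A $K_k$-subdivision in a sparse graph needs about $k^2/2$ vertices, so a graph of that order has room only for $k\le(1+o(1))\sqrt{2n_0}$. We show that this value is always reached, unless $s=2$ and $t$ is bounded.

\begin{theorem}\label{main}
For each $s\ge2$ and $\ep>0$ there is $C$ such that the following holds when $d\ge C$ and $s\le t\le d$. Let $G$ be a $K_{s,t}$-free graph with average degree at least $d$.
\begin{enumerate}
\item[(i)] If $s\ge3$ or $t\ge C$, then $\tcl(G)\ge(\sqrt2-\ep)\sqrt{n_0}$.
\item[(ii)] If $s=t=2$, then $\tcl(G)\ge(6/7-\ep)d$.
\item[(iii)] In all cases, $\tcl(G)\ge0.83\sqrt{n_0}$.
\end{enumerate}
\end{theorem}

Let $h_{s,t}(d)$ be the minimum of $\tcl(G)$ over $K_{s,t}$-free graphs with average degree at least $d$.

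\begin{cor}\label{sharp}
As $d\to\infty$, we have $h_{3,3}(d)=(\sqrt2+o(1))d^{3/4}$. For each $\ep>0$, each sufficiently large $t$ and all $d\ge d_0(\ep,t)$, we have $h_{2,t}(d)=(\sqrt2\pm\ep)d/\sqrt{t-1}$. For each fixed $s\ge2$, if $t/\log d\to\infty$ and $t/d\to0$, then $h_{s,t}(d)=(1+o(1))\sqrt{2n_0}$.
\end{cor}
\begin{proof}
Only the upper bounds need proof. A $K_k$-subdivision with core set $B$ in an $n$-vertex graph has $\binom k2\le n+e(G[B])$. For $K_{3,3}$ and $K_{2,t}$, the constructions of Brown~\cite{Br} and F\"uredi~\cite{F2} have $n=(1+o(1))n_0$, and $e(G[B])=o(k^2)$ by~\cite{KST}. In the last case, fix a small $\zeta>0$ and take $G(n,p)$ with $n=\lceil(1+2s\zeta)n_0\rceil$ and $p=(1+\zeta)d/n=o(1)$. An $s$-set has at most $(1-\Omega(1))t$ common neighbours in expectation. By Chernoff's bound, with high probability the graph is $K_{s,t}$-free, has average degree at least $d$, and has $o(k^2)$ edges in each set of size $k\ge\sqrt n$. Now let $\zeta\to0$.
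\end{proof}

In the remaining case the degrees also matter, since a $d$-regular graph has $\tcl(G)\le d+1$. K\"uhn and Osthus~\cite{KO2} showed that this is the only constraint when the girth is large: for fixed $\ep>0$ and large $r$, average degree $r+\ep$ and girth $1000$ force a $K_{r+2}$-subdivision. One might therefore expect that $h_{2,2}(d)=(1+o(1))d$. This is false, even at girth six.

\begin{theorem}\label{counter}
There is $c>0$ such that, for all large $d$, some bipartite $C_4$-free graph $G$ with average degree at least $d$ has $\tcl(G)\le(1-c)d$.
\end{theorem}

Thus the best constant in Mader's conjecture, for large $d$, lies in $[6/7,1)$. We do not determine it.

Section~\ref{prelim} collects our tools and reduces Theorem~\ref{main} to two lemmas, which are proved in Sections~\ref{seclarge} and~\ref{secsmall}. Theorem~\ref{counter} is proved in Section~\ref{seccounter}.

\medskip
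\noindent\textbf{Notation:} We write $|G|$, $d(G)$ and $\delta(G)$ for the order, average degree and minimum degree of $G$. The external neighbourhood of $A$ is $N(A)$, and $A^{(2)}$ is the set of pairs in $A$. Let $d_A(y)=|N(y)\cap A|$ and $e(A,E)=\sum_{y\in E}d_A(y)$, where $A$ and $E$ may overlap. For a function $\phi$, let $\phi(A)=\sum_{y\in A}\phi(y)$. Norms and inner products use counting measure, and $(x)_j$ is the falling factorial.

In Sections~\ref{prelim}--\ref{secsmall} we argue along sequences of graphs, with $s$ fixed, $d\to\infty$ and $s\le t=t(d)\le2d$, and we pass to subsequences freely. Implicit constants do not depend on $d$. Put
\[
\tau=t-s+1,\qquad \rho=d/n_0,\qquad L(x)=\log(e+x/n_0).
\]
Then $\tau=\rho^sn_0=\rho^{s-1}d$, $t\le s\tau$ and $d/2\le n_0\le d^2$.

\section{Preliminaries}\label{prelim}

\subsection{$K_{s,t}$-free graphs}
Suppose any $j$ vertices of $A$ have at most $m$ common neighbours in $E$. The count of K\H ov\'ari, S\'os and Tur\'an~\cite{KST} gives $\sum_{y\in E}(d_A(y))_j\le m|A|^j$, and so
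\begin{equation}\label{kst}
\Big(\sum_{y\in E}d_A(y)^j\Big)^{1/j}\le m^{1/j}|A|+j|E|^{1/j}.
\end{equation}

\begin{lemma}\label{KST}
Let $A$ and $E$ be non-empty vertex sets in a $K_{s,t}$-free graph.
\begin{enumerate}
\item[(a)] $e(A,E)\le2d|A|(|E|/n_0)^{1-1/s}+s|E|$.
\item[(b)] If $A\subseteq N(u)$ and $u\notin E$, then $e(A,E)\le2\rho d|E|(|A|/d)^{1-1/(s-1)}+s|A|$.
\item[(c)] If $A\subseteq N(u)$ and each vertex of $A$ has $\Omega(d)$ neighbours in $E$, then $|E|=\Omega\big(n_0(|A|/d)^{1/(s-1)}\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply H\"older's inequality to~\eqref{kst} with $m=t\le s\tau$. For (a) take $j=s$. For (b) take $j=s-1$ and exchange $A$ and $E$. Part (c) follows from (b) applied to $E\setminus\{u\}$.
\end{proof}

\subsection{Graph expansion}
We use a version of the expanders of Koml\'os and Szemer\'edi~\cite{KS}. Call $H$ an \emph{$\eta$-expander} if $\delta(H)\ge\eta d$ and $|N(X)|\ge\eta|X|/L(|X|)^2$ whenever $|X|\le|H|/2$. Note that $x/L(x)^2$ is increasing. For fixed $0<\ep<1$, let $g(x)=1+\ep/L(x)$.

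\begin{lemma}\label{expander}
Let $j\in\{1,2\}$ and let $G$ be $K_{s,t}$-free with $d(G)=\Omega(d)$. If $H\subseteq G$ maximises $d(H)g(|H|)^j$, then $d(H)\ge d(G)/(1+\ep)^j$, $\delta(H)\ge d(H)/2$, and $H$ is an $\Omega(1)$-expander.
\end{lemma}
\begin{proof}
The first bound is clear. As $g$ is decreasing, no subgraph of $H$ has larger average degree than $H$, which gives the second. Let $0<|X|\le|H|/2$ and $S=N_H(X)$. We may assume $|S|\le|X|/2$. Then Lemma~\ref{KST}(a), applied to $X$ and $X\cup S$, gives $|X|=\Omega(n_0)$. Since $e(H)\le e(H[X\cup S])+e(H-X)$ and $d(H-X)\le d(H)$,
\[
\frac{|X|+|S|}{|X|}\ge\frac{d(H)}{d(H[X\cup S])}\ge\frac{g(3|X|/2)}{g(2|X|)}=1+\Omega(L(|X|)^{-2}).\qedhere
\]
\end{proof}

\begin{lemma}\label{connect}
Let $\eta>0$ be fixed, let $H$ be an $\eta$-expander and let $L=L(|H|)$. If $x=\Omega(n_0)$ and $|W|\le\eta x/(4L^2)$, then any two subsets of $V(H)$ of size at least $x$ are joined in $H-W$ by a path of length $O(L^3)$.
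\end{lemma}
\begin{proof}
The balls in $H-W$ around either set have size at least $x/2$. They grow by a factor of at least $1+\eta/(2L^2)$ at each step until they have more than $|H|/2$ vertices.
\end{proof}

\subsection{Connecting units}
The following structure, and the method of connecting copies of it while discarding overused ones, are adapted from~\cite{LM}. An \emph{$(a,b,\ell)$-unit} with \emph{core} $u$ consists of
\begin{itemize}
\item $a$ paths, called \emph{legs}, which start at $u$ and are otherwise disjoint (length zero is allowed);
\item for each leg, $b$ neighbours of its last vertex, called \emph{gates}, where the $ab$ gates are distinct and lie on no leg;
\item for each gate, a set of $\ell$ of its neighbours, called \emph{leaves}, these $ab$ sets being disjoint.
\end{itemize}
The \emph{interior} consists of the legs and gates. We allow leaves to lie in the interior.

\begin{lemma}\label{link}
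Let $H\subseteq G$ be an $\Omega(1)$-expander and $L=L(|H|)$. Take $(a,b,\ell)$-units in $G$ with disjoint interiors and all leaves in $H$. Let $B$ be the set of their cores and $W$ the set of vertices on their legs. Let $J$ be a graph on $B$ with maximum degree at most $(1-2\xi)a$, where $\xi>0$ is fixed. Suppose that
\[
ab\ell=\Omega(n_0)\qquad\text{and}\qquad |W|+e(J)L^3=o(ab\ell/L^2).
\]
Then, for some $B'\subseteq B$ with $|B'|=O(e(J)L^3/(ab))$, the union of $H$ and the units contains a subdivision of $J-B'$ in which each $u\in B\setminus B'$ represents itself.
\end{lemma}
\begin{proof}
A \emph{link} for $uu'\in E(J)$ is a path in this union from a gate of $u$ to a gate of $u'$ which avoids $W$ and has length at most $CL^3$, for a large constant $C$. It \emph{uses} the legs of these two gates. Take a maximal family of disjoint links for distinct edges, using no leg twice, and let $U$ be its vertex set. Let $B'$ be the set of cores with more than $\xi ab$ gates in $U$. Then $|B'|\le|U|/(\xi ab)$, as required.

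A core outside $B'$ has at least $2\xi a$ unused legs. These carry at least $\xi ab$ gates outside $U$, which have at least $\xi ab\ell$ leaves. If an edge of $J-B'$ had no link, Lemma~\ref{connect} would join the two resulting sets of leaves while avoiding $U\cup W$, giving a further link. So every such edge has a link, and we extend the links along their legs.
\end{proof}

\subsection{Division of the proof of Theorem~\ref{main} into cases}
The first lemma reduces the problem to graphs with $O(n_0)$ vertices, losing almost nothing.

\begin{lemma}\label{large}
For each $0<\ep\le1/10$ there is $K$ such that the following holds for $d\ge K$. If $G$ is $K_{s,t}$-free and $d(G)\ge d$, then either $\tcl(G)\ge\min\{(1-7\ep)d,2\sqrt{n_0}\}$, or $G$ has a subgraph with at most $Kn_0$ vertices and average degree at least $(1-2\ep)d$.
\end{lemma}

The second deals with those graphs.

\begin{lemma}\label{small}
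Let $G$ be $K_{s,t}$-free with $d(G)\ge d$ and $|G|=O(n_0)$, and fix $\kappa>0$. Then $\tcl(G)\ge(\kappa-o(1))\sqrt{n_0}$ in each of the following cases.
\begin{enumerate}
\item[(A)] $\rho d\to\infty$ and $\kappa<\sqrt2$.
\item[(B)] $s=2$, $t\ge3$ is fixed, and $\kappa^2<1-e^{-\kappa\sqrt{t-1}}$.
\item[(C)] $s=t=2$ and $\kappa<6/7$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
We have $\rho d=d^2/n_0=(d^{s-2}\tau)^{1/(s-1)}$, which tends to infinity if $s\ge3$ or $t\to\infty$. Also, $\kappa=0.831$ satisfies the inequality in (B) for all $t\ge3$. A sequence of counterexamples therefore has a subsequence satisfying (A), (B) or (C) on which $\tcl(G)\le(\kappa-\Omega(1))\sqrt{n_0}$.

Apply Lemma~\ref{large} with a sufficiently small $\ep$. Its first outcome gives $\tcl(G)\ge\kappa\sqrt{n_0}$, because $d/\sqrt{n_0}\to\infty$ in (A), while $d\ge\sqrt{n_0}$ and $\kappa<1$ in (B) and (C). In the second outcome, Lemma~\ref{small} with $(1-2\ep)d$ in place of $d$ gives $\tcl(G)\ge(1-2\ep)(\kappa-o(1))\sqrt{n_0}$. Both are contradictions.
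\end{proof}

\subsection{Sketch of constructions}
\noindent\textbf{i) Lemma~\ref{large}.} We pass to an expander with far more than $n_0$ vertices. Because Lemma~\ref{expander} has two versions, we can delete the units built so far and recover an expander of almost the same size and density. This allows units with almost $d$ legs. If the expander is very large, we route the paths through a clique minor instead.

\smallskip
\noindent\textbf{ii) Lemma~\ref{small}.} Here the subdivision may have to be almost spanning. We choose the cores at random from a set $X$ of vertices of nearly maximum degree with similarly distributed neighbourhoods, and use paths of length two, three and four. Allocating vertices to these paths is a fractional matching problem. We exclude its dual obstructions by showing that, if a part of $N(X)$ is small, then many pairs in $X$ have common neighbours in it. The fractional solution is rounded to join almost all pairs of cores. A small reserved expander joins the rest.

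\section{Constructing subdivisions in a large expander}\label{seclarge}
In this section we prove Lemma~\ref{large}. Suppose it fails for some $\ep$, and take a counterexample $G$ for each $K\to\infty$. Let $H\subseteq G$ maximise $d(H)g(|H|)^2$, and put $n=|H|$ and $L=L(n)$. Then $H$ is an $\Omega(1)$-expander with $d(H)\ge(1-2\ep)d$, so $n/n_0\to\infty$ and $L\to\infty$. Put
\[
k=\lfloor\min\{(1-6\ep)d,3\sqrt{n_0}\}\rfloor,\qquad a=\lceil(1+\ep)k\rceil\le(1-5\ep)d.
\]
Note that $k^2=\Theta(n_0)$. It suffices to prove $\tcl(H)\ge(1-o(1))k$. By Lemma~\ref{KST}(a),
\begin{equation}\label{few}
\text{any $2k$ vertices meet $O(dn/k)$ edges of $H$.}
\end{equation}

\subsection{The case $n\le d^7$}
Here $L=O(\log d)$. Let $b=\lceil L^6\rceil$ and $\ell=\lceil k/10\rceil$. We will find $k$ units with disjoint interiors and legs of length $O(L^3)$, which are either all $(ab,1,\ell)$-units or all $(a,b,\ell)$-units. Lemma~\ref{link} with $J=K_k$ then applies and gives $|B'|=O(k/L^3)=o(k)$, as required. We find the units one at a time. Their interiors have $O(n_0L^6)$ vertices in total.

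Suppose first that there is a set $S$ of $2k$ vertices of degree at least $dL^{7s}$. We take the cores in $S$ and legs of length zero. By Lemma~\ref{KST}(a), any $k$ unused vertices of $S$ send $O(dkL^6)$ edges to the earlier interiors. So one of them, $u$, has at least $dL^{7s}/2$ neighbours outside $S$ and these interiors. Choose $ab$ of these neighbours in turn as gates, each with $\ell$ new leaves. If we get stuck, then $\Omega(dL^{7s})$ neighbours of $u$ each have at least $\delta(H)-\ell=\Omega(d)$ neighbours among the $O(n_0L^6)$ leaves already chosen for $u$. This contradicts Lemma~\ref{KST}(c).

Suppose then that fewer than $2k$ vertices have degree at least $dL^{7s}$. Let $W$ consist of these vertices and the earlier interiors. By~\eqref{few}, the number of edges meeting $W$ is $O(dn/k+dn_0L^{7s+6})=O(dn/L^3)$. Let $H'\subseteq H-W$ maximise $d(H')g(|H'|)$. Then
\[
d(H')g(|H'|)\ge(1-O(L^{-3}))d(H)g(n)\quad\text{and}\quad d(H')g(|H'|)^2\le d(H)g(n)^2.
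\]
Hence $g(|H'|)\le(1+O(L^{-3}))g(n)$. As $g(n/2)=(1+\Omega(L^{-2}))g(n)$, we get $|H'|\ge n/2$ and $d(H')\ge(1-o(1))d(H)$. By Lemma~\ref{expander}, $H'$ is an $\Omega(1)$-expander. We build the next unit in $H'$, starting with a vertex $u$ and a set $A_0$ of $\lceil(1-3\ep)d\rceil$ of its neighbours.

A \emph{hub} is a centre vertex, $b+1$ of its neighbours (gates), and disjoint sets of $\ell$ neighbours (leaves) of these gates. We can find $2a$ vertex-disjoint hubs avoiding $A_0\cup\{u\}$. Indeed, deleting $O(n_0L^6)$ vertices from $H'$ removes $o(dn)$ edges, and so leaves a subgraph with minimum degree at least $d/3$. In that subgraph Lemma~\ref{KST}(c) lets us build a hub greedily at any centre, since $(b+1)\ell=o(n_0)$.

Now join $u$ to the centres of $a$ hubs in turn by legs of length $O(L^3)$. Each leg is to contain one vertex of $A_0$, and no centre or gate except the centre and one gate of its own hub. At each step at least $\ep d$ vertices of $A_0$ are unused, and by Lemma~\ref{KST}(c) the union of their neighbourhoods has size $\Omega(n_0)$. The unused hubs also have $\Omega(n_0)$ leaves. Lemma~\ref{connect} joins these two sets while avoiding $u$, the earlier legs, and all centres and gates, as these are only $O(kL^6)=o(n_0/L^2)$ vertices. Extend this path to an unused vertex of $A_0$ at one end, and through a gate to its centre at the other. Start it at its last vertex in $A_0$, and add $u$. This gives the next leg. The remaining $b$ gates of each of the $a$ hubs complete the unit.

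\subsection{The case $n>d^7$}
We use two results on clique minors. The second was also applied to clique subdivisions by Liu and Luo~\cite{LL}.

\begin{theorem}[Alon, Seymour and Thomas~\cite{AST}]\label{AST}
An $n$-vertex graph with no $K_h$-minor has a partition $A\cup S\cup A'$ of its vertices with $|S|\le h^{3/2}\sqrt n$, $|A|,|A'|\le2n/3$, and no edge between $A$ and $A'$.
\end{theorem}

\begin{theorem}[Robertson and Seymour~{\cite[(5.4)]{RS}}]\label{RS}
Let $Z$ be a vertex set in a graph with a $K_h$-minor, where $h\ge3|Z|/2$. Suppose there is no separation $(V_1,V_2)$ of order less than $|Z|$ with $Z\subseteq V_1$ and some branch set disjoint from $V_1$. Then, for every partition of $Z$ into non-empty sets $Z_i$, there are disjoint connected subgraphs $T_i$ with $V(T_i)\cap Z=Z_i$.
\end{theorem}

Let $M$ be a large constant. We first find a set $B$ of $k$ vertices such that either all have degree at least $d^3$, or they are the roots of disjoint trees in which the root has $a$ children and each child has $M$ children.

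Suppose that fewer than $k$ vertices have degree at least $d^3$. By~\eqref{few}, deleting these and the earlier trees removes $O(dn/k+d^5)=o(dn)$ edges. What remains has a subgraph with average degree at least $(1-3\ep)d$ and minimum degree at least $d/3$. In it, take a root with a set $A_0$ of $\lceil(1-3\ep)d\rceil$ neighbours. If $k\le d^{2/3}$, the tree can be built greedily. Otherwise $d=o(n_0)$, so Lemma~\ref{KST}(c) always supplies an unused vertex of $A_0$ with $M$ neighbours outside $A_0$ and the current tree. This gives $B$.

Let $h=2Mk^2$. Since $(h+k)^{3/2}\sqrt n=O(d^3\sqrt n)=o(n/L^2)$, expansion and Theorem~\ref{AST} give a $K_{h+k}$-minor in $H$, and hence a $K_h$-minor in $H-B$. Replace each $u\in B$ by $k-1$ copies, each adjacent to $N(u)\setminus B$, and let $Z$ be the set of copies. If Theorem~\ref{RS} applies, then a suitable partition of $Z$ into pairs gives a $K_k$-subdivision in $H$.

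Suppose instead that there is a separation $(V_1,V_2)$ as in that theorem. Let $B'$ consist of those $u\in B$ with a copy outside $V_2$, and let
\[
S=(V_1\cap V_2)\setminus Z,\qquad X_1=V_1\setminus(V_2\cup Z),\qquad X_2=V_2\setminus V_1.
\]
Then $|S|<(k-1)|B'|$, so $B'\neq\emptyset$. Both $X_1$ and $X_2$ have their neighbourhoods in $H$ inside $S\cup B$, which has size at most $2k|B'|$.

Let $x=\ep Mk|B'|\le9Mn_0$. Every branch set avoiding $S$ lies in $X_2$, so $|X_2|\ge h-k^2\ge x$. If the vertices of $B$ have degree at least $d^3$, then clearly $|X_1|\ge x$. Otherwise, of the $a|B'|$ stars formed by a child of a root in $B'$ and its children, at least $\ep k|B'|$ avoid $S$. These lie in $X_1$, so again $|X_1|\ge x$. The smaller of $X_1$ and $X_2$ thus has $\Omega(Mk|B'|/\log^2M)$ neighbours, with implicit constant independent of $M$. For large $M$ this is a contradiction, and Lemma~\ref{large} is proved.\qed

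\section{Constructing subdivisions in a small graph}\label{secsmall}
In this section we prove Lemma~\ref{small}. Let $V=V(G)$ and $n=|V|$. Passing to a smallest subgraph with average degree at least $d$, we may assume that
\begin{equation}\label{critical}
\text{every set $S\subseteq V$ meets at least $d|S|/2$ edges.}
\end{equation}
By Lemma~\ref{KST}(a), $n=\Theta(n_0)$ and $e(A,V)=O(d|A|+n_0)$ for every $A$. So any $o(n_0)$ vertices meet $o(dn_0)$ edges, and for some constant $C_0$ only $o(n_0)$ vertices have degree above $C_0d$.

Let $f_A(y)=d_A(y)/|A|$. By~\eqref{kst} and H\"older's inequality,
\begin{equation}\label{norm}
\|f_A\|_s\le(t-1)^{1/s}+sn^{1/s}/|A|,\qquad\text{and}\qquad\|f_A\|_2^2=O(\rho d)\ \text{ if }|A|\ge1/\rho.
\end{equation}
Put $r=\max\{1,s-2\}$. In case (A) we have $\rho^{r+1}n_0\to\infty$, since this quantity equals $\rho d$ if $s=2$ and is at least $d^{1/(s-1)}$ if $s\ge3$.

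\subsection{Candidates for the core vertices}
\begin{lemma}\label{X}
There are a set $X$ with $n_0/\log d\le|X|=o(n_0)$ and a constant $\beta\ge1$ such that, with $f=f_X$, the following hold.
\begin{enumerate}
\item[\rm X1] The vertices of $X$ have degree $O(d)$, and $f(V)=(\beta+o(1))d$. All but $o(n_0)$ vertices of $G$ have degree at most $f(V)$.
\item[\rm X2] Uniformly over $\phi:V\to[-1,1]$, we have $\sum_{u\in X}|\phi(N(u))-\langle f,\phi\rangle|=o(d|X|)$.
\item[\rm X3] In case (A), $\rho^{r+1}|X|\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a small $\zeta>0$. Among the vertices of degree at most $C_0d$, let $X$ consist of the $\lceil\zeta n_0\rceil$ with largest degree. Suppose the sum in X2 exceeds $\zeta d|X|$ for some $\phi$. Split $X$ into $X^+$ and $X^-$ by the sign of $\phi(N(u))-\langle f_X,\phi\rangle$. These terms are $O(d)$ and sum to zero. So both parts have size $\Omega(\zeta|X|)$, and $\|f_{X^\pm}-f_X\|_1\ge\zeta d/2$.

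As $f_X$ is a weighted mean of $f_{X^+}$ and $f_{X^-}$, one of these has squared $2$-norm at least $\|f_X\|_2^2+\zeta^2d^2/(4n)$. Replace $X$ by that part and repeat. Since $d^2/n=\Theta(\rho d)$,~\eqref{norm} shows that this stops after $O_\zeta(1)$ steps, with $|X|=\Omega_\zeta(n_0)$.

Now let $\zeta\to0$ sufficiently slowly. The average degree of the vertices of $X$ is $f(V)$, and we may assume that $f(V)/d$ converges to some $\beta$. We have $\beta\ge1$ because $d(G)\ge d$ and the $o(n_0)$ exceptional vertices meet $o(dn_0)$ edges.
\end{proof}

The next lemma is the source of the sharp constant. Its proof combines dependent random choice (see~\cite{FS}) with F\"uredi's idea~\cite{F1} of working inside the common neighbourhood of several vertices. A \emph{cherry} is a path of length two with both ends in $X$.

\begin{lemma}\label{key}
In case (A), let $Q,Q'\subseteq V$ be disjoint with $f(Q\cup Q')=(\beta-o(1))d$. Suppose that a set $P$ of $(p+o(1))\binom{|X|}2$ pairs in $X$ contains the pair of ends of all but $o(\rho d|X|^2)$ cherries centred in $Q$. Then $p|Q|+|Q'|\ge(\beta-o(1))n_0$.
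\end{lemma}
\begin{proof}
We may assume that $f(Q)/d$, $f(Q')/d$, $|Q|/n_0$ and $|Q'|/n_0$ converge to $\alpha,\alpha',q,q'$. We may also assume $\alpha>0$, as otherwise we can replace $(Q,Q',P)$ by $(Q',\emptyset,X^{(2)})$. Then $q>0$ by~\eqref{norm}. By X2, there is $X'\subseteq X$ of size $(1-o(1))|X|$ whose vertices all have $(\alpha+o(1))d$ neighbours in $Q$ and $(\alpha'+o(1))d$ in $Q'$.

Below, sums run over ordered pairs of distinct $u,u'\in X'$, and $c=c(u,u')$ is their number of common neighbours in $Q$. By convexity, $\sum c\ge(\alpha^2/q-o(1))\rho d|X|^2$, and pairs outside $P$ contribute $o(\sum c)$. Fix $0<\theta_0<\alpha^2/(pq)$, where the upper bound is infinite if $p=0$, and let $\theta=\lceil\theta_0\rho d\rceil$. The Cauchy--Schwarz inequality on $P$ gives $\sum c(c-\theta)=\Omega((\rho d)^2|X|^2)$. As $(c-1)_{r-1}$ is non-decreasing on the positive integers,
\[
\sum(c)_r(c-\theta)\ge(\theta-1)_{r-1}\sum c(c-\theta)=\Omega((\rho d)^{r+1}|X|^2).
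\]
Here $(c)_r$ counts sequences of $r$ distinct common neighbours in $Q$, and $Q$ contains $O(n_0^r)$ sequences of length $r$. So there is an $r$-set $S\subseteq Q$ whose common neighbourhood $A$ in $X'$ satisfies
\begin{equation}\label{drc}
\sum_{u\ne u'\in A}(c-\theta)=\Omega(\rho d\cdot\rho^{2r}|X|^2).
\end{equation}
By~\eqref{norm}, applied to a superset of $A$ if $|A|<1/\rho$, the left side is $O(\rho d\max\{|A|,1/\rho\}^2)$. Hence X3 gives $\rho|A|\to\infty$.

Any $s$ vertices of $A$ have at most $t-1-r\le\tau$ common neighbours outside $S$. Thus~\eqref{kst} gives $\sum_{y\notin S}f_A(y)^s\le(1+o(1))\tau$. On the other hand,~\eqref{drc} gives $\sum_{y\in Q\setminus S}f_A(y)^2\ge(1-o(1))\theta$, while $f_A(Q)=(\alpha+o(1))d$ and $f_A(Q')=(\alpha'+o(1))d$. By H\"older's inequality and $\tau=\rho^{s-1}d$,
\[
\sum_{y\in Q\setminus S}f_A(y)^s\ge\Big(\frac{\theta_0^{s-1}}{\alpha^{s-2}}-o(1)\Big)\tau,\qquad
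\sum_{y\in Q'}f_A(y)^s\ge\Big(\frac{\alpha'^s}{q'^{s-1}}-o(1)\Big)\tau,
\]
where the last fraction is read as zero if $\alpha'=0$. Letting $\theta_0$ approach its upper bound, we get $p>0$ and $\alpha^s/(pq)^{s-1}+\alpha'^s/q'^{s-1}\le1$. H\"older's inequality now gives $pq+q'\ge(\alpha+\alpha')^{s/(s-1)}\ge\beta$.
\end{proof}

\subsection{A fractional solution}
Put
\[
k=\kappa\sqrt{n_0},\qquad T=k^2/2,\qquad\pi=k/|X|=o(1),\qquad\lambda_y=\pi d_X(y)=kf(y).
\]
We will choose each vertex of $X$ as a core with probability $\pi$, so that about $T$ paths are needed. For $\gamma>0$ let $Y=\{y:\gamma\rho\le f(y)\le\rho/\gamma\}$. By~\eqref{norm}, $f(V\setminus Y)=O(\gamma d)$.

For $y\notin Y$ let $(c_0(y),c_1(y),c_2(y))=(1,0,0)$. For $y\in Y$, writing $\lambda=\lambda_y$, let this triple be
\[
\text{(A) }(0,1,0),\qquad\text{(B) }(e^{-\lambda},1-e^{-\lambda},0),\qquad\text{(C) }(e^{-\lambda},\lambda e^{-\lambda},1-(1+\lambda)e^{-\lambda}).
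\]
Informally, $c_0(y)$ is the share of $y$ available for the middle of a path of length four, and $c_1(y)$ is the share available next to a core. The share $c_2(y)$ is committed in advance to paths of length two.

Define an auxiliary graph $\Gamma$ with capacities. Each $y\in V$ gives nodes $y^0$ and $y^1$, of capacities $2c_0(y)$ and $c_1(y)$. Each edge $yz$ of $G$ gives edges $y^1z^1$, $y^1z^0$ and $y^0z^1$, of capacity $1/(\gamma d)$. In case (A) only, each pair in $X^{(2)}$ is also a node, of capacity $\pi^2$. It is joined to $y^1$, for each of its common neighbours $y\in Y$, by an edge of capacity $1/(\gamma\rho^2|X|^2)$. Let $\mathcal D$ consist of the nodes $y^1$ and the pair nodes.

A \emph{packing} is a non-negative edge weighting $\omega$ of $\Gamma$ that respects all capacities, where the \emph{load} $\omega(v)$ of a node is the total weight of its edges. Its \emph{value} is $\sum_{v\in\mathcal D}\omega(v)+2c_2(V)$.

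\begin{lemma}\label{LP}
For every sufficiently small constant $\gamma>0$ and all large $d$, some packing has value at least $2(1+\gamma)T$.
\end{lemma}
\begin{proof}
Otherwise there is a subsequence, with $\gamma\to0$, on which the maximum value is at most $(2+o(1))T$. Note that $f(Y)=(\beta-o(1))d$ on this subsequence.

Write $\operatorname{cap}$ for capacity. By linear programming duality, the maximum load on $\mathcal D$ is
\[
\operatorname{cap}(\mathcal D)+\sum_v\operatorname{cap}(v)x_v+\sum_{uv}\operatorname{cap}(uv)(-x_u-x_v)_+
\]
for some real numbers $x_v\ge-1_{\mathcal D}(v)$. For a uniformly random $\theta\in(0,1)$, let $I^*=\{v:x_v<-\theta\}\subseteq\mathcal D$ and $Z^*=\{v:x_v\ge\theta\}$. The displayed expression is at least the expectation of
\begin{equation}\label{cut}
\operatorname{cap}(\mathcal D\setminus I^*)+\operatorname{cap}(Z^*)+\sum_{u\in I^*,\,v\notin Z^*}\operatorname{cap}(uv).
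\end{equation}
Fix $\theta$ for which~\eqref{cut} is at most its expectation. Moving all nodes of capacity zero into $Z^*$ (and out of $I^*$) does not increase it. Having done so, let
\[
I=\{y:y^1\in I^*\}\subseteq Y,\qquad Z=\{y:y^0,y^1\in Z^*\},\qquad U=Y\setminus(I\cup Z).
\]
In case (A), let $P_1$ be the set of pair nodes outside $I^*$, and $P_2$ the set of those in $Z^*$. We may assume that their densities in $X^{(2)}$ converge to $p_1$ and $p_2$. In the other cases let $p_1=p_2=0$. The node terms of~\eqref{cut} give
\begin{equation}\label{cost}
2|Z|+(c_1+2c_2)(U)+2c_2(I)+(p_1+p_2)T\le(2+o(1))T.
\end{equation}
As $\gamma\to0$, the edge terms give $e(I,V\setminus Z)=o(dn_0)$. By X1, the set $I\cup Z$ therefore meets at most $\beta d|Z|+o(dn_0)$ edges, so~\eqref{critical} gives
\begin{equation}\label{IZ}
|I|\le(2\beta-1)|Z|+o(n_0).
\end{equation}

\smallskip
\noindent\emph{Case (A).} Let $|I|/T$, $|U|/T$ and $|Z|/T$ converge to $x_I$, $x_U$ and $1-\sigma$. By~\eqref{cost},
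\begin{equation}\label{goal}
x_U+p_1+p_2\le2\sigma,
\end{equation}
so $0\le\sigma\le1$. The edge terms of~\eqref{cut} also show that Lemma~\ref{key} applies to $(Q,P)=(I\cup U,P_1)$ and to $(Q,P)=(I,P_2)$, each with $Q'=Y\setminus Q$. Since $n_0/T=2/\kappa^2>1$, we obtain
\[
p_1(x_I+x_U)>\beta-1+\sigma\qquad\text{and}\qquad x_U+p_2x_I>\beta-1+\sigma.
\]
By~\eqref{IZ}, $\sigma(x_I+\sigma)\le\sigma+2(\beta-1)\sigma(1-\sigma)\le\beta-1+\sigma$. Thus
\[
p_1(x_I+x_U)>\sigma(x_I+\sigma)\qquad\text{and}\qquad x_U+p_2x_I>\sigma\max\{1,x_I\}.
\]
If $x_U<\sigma$, these give $p_1>\sigma$ and $x_U+p_2>\sigma$. If $x_U\ge\sigma$, then
\[
\sigma(x_I+\sigma)-(2\sigma-x_U)(x_I+x_U)=(x_U-\sigma)x_I+(x_U-\sigma)^2\ge0,
\]
so $p_1>2\sigma-x_U$. Either way, we contradict~\eqref{goal}.

\smallskip
In the other two cases, put $\lambda_0=\kappa\sqrt{t-1}$. By~\eqref{norm},~\eqref{cost} and~\eqref{IZ},
\[
\sum_{y\in Y}\lambda_y=(\beta\lambda_0+o(1))n_0,\qquad\sum_{y\in Y}\lambda_y^2\le(\lambda_0^2+o(1))n_0,\qquad|I|-|Z|\le((\beta-1)\kappa^2+o(1))n_0.
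\]

\noindent\emph{Case (B).} By~\eqref{cost}, $c_1(Y)\le|I|+|Z|+c_1(U)\le(\beta\kappa^2+o(1))n_0$. However, $(1-e^{-\lambda})/\lambda$ is convex and decreasing. So Jensen's inequality with weights $\lambda_y$ gives $c_1(Y)\ge(\beta(1-e^{-\lambda_0})-o(1))n_0$, contradicting the choice of $\kappa$.

\smallskip
\noindent\emph{Case (C).} Let $\psi(y)=\lambda_y-\lambda_y^2/6$. Every integer $j\ge0$ satisfies $\min\{j,2\}\ge j-j(j-1)/6$. Taking $j$ to be Poisson with mean $\lambda_y$ gives $c_1+2c_2\ge\psi$ on $Y$. As $c_1\le1/e$, we also have $2c_2\ge\psi-1/2$ on $Y$, and clearly $2\ge\psi+1/2$. Thus~\eqref{cost} gives $\psi(Y)\le(\kappa^2+o(1))n_0+(|I|-|Z|)/2$. Hence
\[
\beta\kappa-\kappa^2/6\le\kappa^2+(\beta-1)\kappa^2/2,
\]
which is false for $\beta\ge1$ and $0<\kappa<6/7$.
\end{proof}

\subsection{A distribution on paths}
From now on $\gamma$ is a small constant as in Lemma~\ref{LP}. Then $|Y|=\Omega(n_0)$, and $d_X(y)=\Theta(\rho|X|)\to\infty$ for $y\in Y$.

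We first reserve an expander. By~\eqref{critical}, $\Omega(dn_0)$ edges of $G-X$ meet $Y$. A random set of $\lfloor\gamma T/5\rfloor$ vertices of $G-X$ spans $\Omega(dn_0)$ of these in expectation. So Lemma~\ref{expander} gives an $\Omega(1)$-expander $F\subseteq G-X$ with $|F|\le\gamma T/5$, all of whose edges meet $Y$. By Lemma~\ref{KST}(a), $|F|=\Omega(n_0)$. Hence $F$ has $\Omega(dn_0)$ edges, so $|V(F)\cap Y|=\Omega(n_0)$ and $f(V(F))=\Omega(d)$. By X2,
\begin{equation}\label{reserve}
\text{all but $o(|X|)$ vertices of $X$ have $\Omega(d)$ neighbours in $V(F)$.}
\end{equation}

Take the packing $\omega$ from Lemma~\ref{LP}. For $y\in X\cup V(F)$, set to zero both $c_2(y)$ and all weights at $y^0$ and $y^1$. Then do the same to the weights at each node $z^0$ of load less than $\gamma T/(2n)$. The value remains at least $(2+\gamma)T$, and every non-zero load $\omega(z^0)$ is now $\Omega(1)$. Let $Y'=Y\setminus(X\cup V(F))$.

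A \emph{route} is a sequence $(y,y')$ or $(y,z,y')$ for which the weight
\[
\mu(y,y')=\omega(y^1y'^1)\qquad\text{or}\qquad\mu(y,z,y')=\omega(y^1z^0)\,\omega(z^0y'^1)/\omega(z^0)
\]
is positive. We call $y,y'$ its \emph{sides} and $z$ its \emph{middle}. Let $2m$ be the total weight of routes, and let $m_2$ be $c_2(V)$ plus the load on the pair nodes. The value of $\omega$ is $2m+2m_2$, so
\begin{equation}\label{slack}
m+m_2\ge(1+\gamma/2)T.
\end{equation}
Divide the weight of each route equally among the walks $(u,y,\dots,y',u')$ extending it with $u,u'\in X$, and denote this measure on walks by $\mu$ as well. It is invariant under reversal. When counting undirected routes or paths, we give each the weight of one orientation. In this count, the routes with side $y$ have total weight at most $c_1(y)$, and those with middle $z$ have total weight at most $c_0(z)$.

Let $B$ contain each vertex of $X$ independently with probability $\pi$. In case (C), each $y\in Y'$ with $d_B(y)\ge2$ chooses a uniformly random pair of its neighbours in $B$, and we \emph{join} this pair through $y$ immediately. As $G$ is $C_4$-free, no pair is joined twice. Define the remaining \emph{demand} of a pair by
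\[
D(u,u')=\begin{cases}1-\omega(\{u,u'\})/\pi^2&\text{in case (A)},\\1&\text{in case (B)},\\\mathbb P(u,u'\text{ are not joined}\mid u,u'\in B)&\text{in case (C)},\end{cases}
\]
with $D(u,u)=1$. In cases (B) and (C) we have $\lambda_y=\Theta(1)$ on $Y$, and $d_B(y)$ is asymptotically Poisson. So in all cases the mean of $D$ is $\bar D=1-m_2/T+o(1)$. By~\eqref{slack}, it follows that
\begin{equation}\label{ratio}
m=\Theta(n_0)\qquad\text{and}\qquad T\bar D/m\le1.
\end{equation}
In case (C), the mean of $1-D(u,\cdot)$ is
\[
\sum_{y\in N(u)\cap Y'}\frac{2\,\mathbb P(d_B(y)\ge2)}{\pi^2d_X(y)|X|},
\]
and each term is $O(1/d)$. Thus X2 gives
\begin{equation}\label{rows}
\text{in case (C), the mean of $D(u,\cdot)$ is $\bar D+o(1)$ for all but $o(|X|)$ vertices $u\in X$.}
\end{equation}

For a large constant $C$, call a walk \emph{good} if it is a path and each end has at most $C\rho d$ common neighbours with the vertex two steps from it.

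\begin{lemma}\label{spread}
The walks that are not good have weight $o(n_0)$. Moreover:
\begin{enumerate}
\item[\rm S1] The good walks with a given first vertex $u$ and a given inner vertex $v$ have weight $O(1/(\rho|X|))$. Those in which $v$ is not the second vertex have weight $O(1/|X|)$.
\item[\rm S2] The good walks with given ends and a given inner vertex have weight $O(\pi^2/d)$.
\item[\rm S3] The routes containing two given distinct vertices have weight $O(1/d)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The edge capacities give S3, and show that routes with $y=y'$ have weight $O(n_0/d)$. Walks with $u=u'$ have weight $O(n_0/(\rho|X|))$. Walks starting with three given vertices $u,y,v$ have weight $O(1/(\rho d|X|))$. For large $C$, Lemma~\ref{KST}(b) and X1 show that only $O(d)$ edges join $N(u)$ to vertices $v\neq u$ having more than $C\rho d$ neighbours in $N(u)$. Summing over $u$ gives weight $O(1/\rho)=o(n_0)$. This proves the first assertion.

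If $v$ is the second vertex, S1 follows from $d_X(v)=\Theta(\rho|X|)$. If it is the third, goodness gives the bound $O(1/|X|)$. If it is the fourth, we multiply this bound by $\sum_z\omega(z^0v^1)/\omega(z^0)=O(1)$. As $\rho\le2$, S1 follows.

For S2, if the given vertex is a side, apply S1 from the opposite end and divide by $\Theta(\rho|X|)$. If it is the middle, multiply the bounds $O(1/|X|)$ from the two ends and divide by its load. Both results are $O(1/(\rho|X|^2))=O(\pi^2/d)$.
\end{proof}

\begin{lemma}\label{mix}
Choose a walk $(u,y,\dots,y',u')$ with probability proportional to $\mu$. Uniformly over $\phi:X^2\to[0,1]$, the following hold, with errors that are $o(1)$ in $L^1$. The expectation of $\phi(u,u')$ given everything but $u'$ is the mean of $\phi(u,\cdot)$. Its expectation given the route is the mean of $\phi$. In particular, $(u,u')$ is within $o(1)$ of uniform in total variation.
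\end{lemma}
\begin{proof}
For $\psi:X\to[0,1]$, let $\bar\psi$ be its mean and $\psi[y]$ its mean on $N(y)\cap X$. Applying X2 to the sign of $\psi[y]-\bar\psi$ gives $\sum_{y\in Y}d_X(y)|\psi[y]-\bar\psi|=o(d|X|)$. Hence, uniformly in $\psi$,
\begin{equation}\label{dual}
\sum_{y\in Y}|\psi[y]-\bar\psi|=o(n_0).
\end{equation}
By S1, the probability that the walk is good and has given $u$ and $y'$ is $O(1/(|X|n_0))$. Applying~\eqref{dual} to each $\phi(u,\cdot)$ proves the first statement. Each value of $y$ has probability $O(1/n_0)$, so applying~\eqref{dual} to the row means of $\phi$ then proves the second.
\end{proof}

\subsection{Rounding}
We use the following fractional form of the Frankl--R\"odl--Pippenger theorem.

\begin{theorem}[Kahn~\cite{Ka}]\label{kahn}
For all $j$ and $\ep>0$ there is $\zeta>0$ such that the following holds. Let $w$ be a fractional matching of a hypergraph whose edges have size at most $j$. If the edges containing any two distinct vertices have total weight at most $\zeta$, then there is a matching of size at least $(1-\ep)\sum_ew(e)$.
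\end{theorem}

\begin{lemma}\label{round}
With high probability, all but $o(k^2)$ pairs in $B$ can be joined by internally disjoint paths whose inner vertices avoid $X\cup V(F)$.
\end{lemma}
\begin{proof}
Regard a path as a hyperedge consisting of its inner vertices and one further element, its pair of ends. We will give random weights $w$ to paths between the pairs of $B$ not yet joined, avoiding the paths already chosen. Writing $w(x)$ for the total weight at an element $x$, we require the following.
\begin{enumerate}
\item[W1] $\E\sum_p|w(p)-1|=o(n_0)$, where $p$ runs over the pairs of $B$ not yet joined.
\item[W2] $\E\sum_{v\in V}(w(v)-1)_+=o(n_0)$.
\item[W3] Any two elements lie together in paths of total weight $o(1)$.
\end{enumerate}
This suffices. With high probability both sums are $o(n_0)$, so reducing the total weight by $o(n_0)$ gives a fractional matching. Theorem~\ref{kahn} then applies.

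\smallskip
\noindent\emph{Case (A).} For a good path $P$ with ends $u,u'$, let $\nu(P)=(T/m)D(u,u')\mu(P)$. For a cherry $uyu'$, let $\nu(uyu')$ be the weight in $\omega$ of the edge between $y^1$ and $\{u,u'\}$. Put $w(P)=\nu(P)/\pi^2$ if both ends of $P$ lie in $B$.

By Lemma~\ref{mix} and $2T/|X|^2=\pi^2$, we have $\sum_{p\in X^{(2)}}|\nu(p)-\pi^2|=o(n_0)$, which gives W1. The same lemma shows that, up to a total error of $o(n_0)$, each route $R$ receives $\nu$-weight $(T\bar D/m)\mu(R)$. By~\eqref{ratio} and the node capacities, $\sum_v(\nu(v)-1)_+=o(n_0)$.

Let $\nu(v,p)$ be the weight of paths through $v$ with pair of ends $p$, and $\nu(v,u)$ the weight of those with an end $u$. Since $\rho k\to\infty$, S1, S2 and the edge capacities give $\nu(v,p)=o(\pi^2)$ and $\nu(v,u)=o(\pi)$. Also $\E w(v)=\nu(v)=O(1)$, and
\[
\operatorname{Var}w(v)\le\pi^{-2}\sum_p\nu(v,p)^2+\pi^{-1}\sum_u\nu(v,u)^2=o(1).
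\]
This gives W2. Finally, discard all paths with a side $y$ satisfying $d_B(y)>2\lambda_y$. As $\lambda_y\to\infty$ uniformly on $Y$, their expected weight is $o(n_0)$. Each route $R$ now receives weight $O(\mu(R))$, so W3 follows from S3 and $\nu(v,p)=o(\pi^2)$.

\smallskip
\noindent\emph{Cases (B) and (C).} Give $y\in Y'$ an \emph{owner}, chosen uniformly from $N(y)\cap B$, if $d_B(y)\ge1$ in case (B), and if $d_B(y)=1$ in case (C). Call $z$ \emph{free} if $z\notin Y$ or $d_B(z)=0$. These two events have probabilities $c_1(y)+o(1)$ and $c_0(z)+o(1)$. No vertex is both owned and free, and the centres of the paths already chosen are neither.

A route $R$ is \emph{ready} if its sides have owners and its middle, if any, is free. Let $c(R)=\Omega(1)$ be the product of $c_1$ over its sides and $c_0$ over its middle. Extend each ready route by its owners to a walk $P$. If $P$ is good and its ends are not yet joined, put
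\[
w(P)=\frac Tm\cdot\frac{\mu(R)}{c(R)}.
\]
Then $w(P)=O(\mu(R))=O(\mu(P)/\pi^2)$, so S2 and S3 give W3.

For W1 and W2 we use two consequences of the fact that all codegrees are less than $t=O(1)$. The \emph{state} of $y$ is $N(y)\cap B$ together with any random choice made at $y$.
\begin{enumerate}
\item[F1] Condition on $O(1)$ given vertices lying in $B$, and on the states of $O(1)$ vertices other than $y$. This exposes only $O(1)$ neighbours of $y$. So, up to total variation $O(\pi)$, the state of $y$ is affected only by those of its neighbours known to lie in $B$.
\item[F2] For $y\in Y$, a uniformly random vertex of $N(y)\cap X$ is, with probability $1-o(1)$, neither equal nor adjacent to any of $O(1)$ given vertices other than $y$.
\end{enumerate}

For W1, we may ignore the condition that the ends are not yet joined, as this only adds weight to joined pairs. By F2 and Lemma~\ref{spread}, we may restrict to good paths in which each end has only one neighbour among the inner vertices. This changes the expected total weight by $o(n_0)$. By Lemma~\ref{mix}, apart from pairs making a negligible contribution, these paths from $u$ to $u'$ have $\mu$-weight $(1+o(1))2m/|X|^2$.

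Fix such a pair and condition on $u,u'\in B$. By symmetry, a neighbour $y\in Y'$ of $u$ is owned by $u$ with probability $(1+o(1))c_1(y)/\lambda_y$. By F1, each path $P$ under consideration is therefore selected with probability $(1+o(1))c(R)/(\lambda_y\lambda_{y'})$. Its expected weight is $(1+o(1))(T/m)\mu(P)/\pi^2$, and these sum to $1+o(1)$. By F1, internally disjoint paths are selected asymptotically independently. By S2, intersecting pairs of paths contribute $o(1)$ to the second moment. So the variance is $o(1)$, and W1 follows.

For W2, we may drop the requirement of goodness. Treat the roles of side and middle separately. For a given role, let $\mu_v$ be the weight of undirected routes with $v$ in that role, and let $c(v)$ be $c_1(v)$ or $c_0(v)$ accordingly, so that $\mu_v\le c(v)$. Let $\chi_v$ be $1/c(v)$ if $v$ is owned (respectively, free), and zero otherwise. Let $\chi_R$ be $1/c(R)$ if $R$ is ready and its owners are not yet joined, and zero otherwise.

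Choose $v$ with probability proportional to $\mu_v$. Then choose two independent $\mu$-random routes $R,\tilde R$ with $v$ in the given role, taking $v$ first if it is a side. We claim that, conditionally on $v$ and with errors that are $o(1)$ on average over $v$,
\begin{equation}\label{moments}
\E\chi_R=\bar D+o(1),\qquad\E\chi_R\chi_{\tilde R}=\bar D^2/c(v)+o(1).
\end{equation}
By S3, with probability $1-o(1)$ the routes have no repeated vertices and share only $v$. By F1 and F2, both are then ready with probability $c(R)c(\tilde R)/c(v)+o(1)$. Given this, the owners of the distinct sides are asymptotically independent and uniform in the respective neighbourhoods in $X$. This proves the second estimate in case (B).

In case (C), let the pairs of owners be $u,u'$ and $\tilde u,\tilde u'$, where $u=\tilde u$ if $v$ is a side. Each pair has at most one common neighbour. By F2, with probability $1-o(1)$ these common neighbours lie off the routes, are distinct, and are adjacent to no owner outside their own pair. By F1, neither pair is joined with conditional probability $D(u,u')D(\tilde u,\tilde u')+o(1)$. Averaging over $u'$ and $\tilde u'$ gives $\bar D^2+o(1)$, by Lemma~\ref{mix} and~\eqref{rows}. This proves the second estimate. The same argument with one route proves the first.

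Since $\chi_R\chi_v=\chi_R/c(v)$ and $\E\chi_v^2=1/c(v)+o(1)$,~\eqref{moments} shows that the $\mu$-average of $\chi_R$ over the routes at $v$ differs from $\bar D\chi_v$ by $o(1)$ in mean square. Thus the weight at $v$ in this role is at most $(T\bar D/m)\mu_v\chi_v$, up to errors with expected sum $o(n_0)$. This quantity is at most $1$ by~\eqref{ratio}, and is non-zero for at most one role. So W2 holds.
\end{proof}

\subsection{Completing the subdivision}
\begin{proof}[Proof of Lemma~\ref{small}]
Fix $B$ and paths as in Lemma~\ref{round}, with $|B|=(1+o(1))k$. Let $J$ be the graph of pairs still not joined. By~\eqref{reserve}, we may choose $B$ and then delete $o(k)$ of its vertices so that $J$ has maximum degree $o(k)$ and each vertex of $B$ has at least $cd$ neighbours in $V(F)$, for a constant $c>0$.

Let $\zeta>0$ be a small constant and $a=\lceil\zeta k\rceil$. Take a maximal family of $(a,1,a)$-units with disjoint interiors, cores in $B$, legs of length zero, and gates and leaves in $F$. Let $W$ be the set of their gates, so $|W|=O(\zeta n_0)$. Suppose some $u\in B$ is not a core and has at least $cd/2$ neighbours in $V(F)\setminus W$. Since $\delta(F)=\Omega(d)$ and $a^2=O(\zeta^2n_0)$, Lemma~\ref{KST}(c) lets us build a further unit at $u$ greedily, a contradiction. So each vertex of $B$ that is not a core has at least $cd/2$ neighbours in $W$. By Lemma~\ref{KST}(a), there are only $O(|W|/d)=O(\zeta k)$ such vertices. Delete them.

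Now apply Lemma~\ref{link} in $F$, where $L(|F|)=O(1)$ and $e(J)=o(n_0)$. After deleting a further $o(k)$ cores, it joins all remaining pairs of $J$ by paths with inner vertices in $F$. These are internally disjoint from the earlier paths. Hence $\tcl(G)\ge(1-O(\zeta))k$, and $\zeta$ was arbitrary.
\end{proof}

\section{Constructing $C_4$-free graphs with no large clique subdivision}\label{seccounter}
In this section we prove Theorem~\ref{counter}. We thin out the incidence graph of a projective plane so that only a sparse random set of points can serve as cores. We then show that every possible core set has too many lines through three or more of its points.

Take a projective plane of large order $q$, with $v=q^2+q+1$ points. For a set $B$ of points, let $p(B)$ be the proportion of all lines that miss $B$. For a point $x$, let $p_B(x)$ be the proportion of the $q+1$ lines through $x$ that miss $B\setminus\{x\}$.

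The next lemma uses the container method, which was applied to arcs in random sets in~\cite{RW}. To keep the number of containers small, we estimate $p_B(x)$ from only $O(q/\log q)$ points of $B$. That support sizes can be estimated from so few samples is due to Valiant and Valiant~\cite{VV}, and we use the Chebyshev polynomial approach of Wu and Yang~\cite{WY}.

\begin{lemma}\label{container}
For each $0<\zeta<1$ and each sufficiently small $h>0$, the following holds with high probability as $q\to\infty$. If $H$ contains each point independently with probability $h$, then every $B\subseteq H$ with $|B|\le q$ contains at most $\zeta q$ points $x$ with $|p_B(x)-p(B)|>5\zeta$.
\end{lemma}
\begin{proof}
Fix any set $B$ of at most $q$ points, and let $\mathcal L$ be the set of lines missing it. Any two lines meet once, so
\[
\sum_x\big(d_{\mathcal L}(x)-(q+1)p(B)\big)^2=q|\mathcal L|(1-|\mathcal L|/v)\le q(q+1)^2.
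\]
Counting the points of $B$ separately, we see that at most $2q/\zeta^2$ points satisfy $|p_B(x)-p(B)|>\zeta$.

Let $M=\lfloor(\log q)/10\rfloor$ and $\sigma=2/(\zeta M)$. With $T_M$ the Chebyshev polynomial, put
\[
P(z)=\frac{T_M(1+(\sigma-z)/(2M))}{T_M(1+\sigma/(2M))},\qquad\phi(i)=P^{(i)}(0).
\]
Then $P(0)=1$, and the denominator is at least $M\sigma/2=1/\zeta$. The numerator has modulus at most $1$ for $\sigma\le z\le\sigma+4M$, and at most $(z/M)^M\le e^z$ for larger $z$. Thus $|e^{-z}P(z)|\le\zeta$ for $z\ge\sigma$. On the complex disc of radius $2$ we have $|T_M|\le5^M$. So Cauchy's estimate on $|z|=M$ gives $|\phi(i)|\le5^M\le q^{1/6}$ for $i\le M$, while $\phi(i)=0$ for $i>M$. If $j$ is Poisson with mean $z$, then $\E\phi(j)=e^{-z}P(z)$.

Form a multiset $S$ by giving each point of $B$ an independent Poisson multiplicity with mean $\sigma$. Let $\hat p_S(x)$ be the average, over lines $\ell$ through $x$, of $\phi(|S\cap(\ell\setminus\{x\})|)$. This is an average of $q+1$ independent variables of modulus at most $q^{1/6}$, and its expectation is within $\zeta$ of $p_B(x)$. By Hoeffding's inequality and a union bound, there is an $S$ with $|S|\le2\sigma q$ and $|\hat p_S(x)-p_B(x)|\le2\zeta$ for every $x$.

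The set $\mathcal C=\{x:|\hat p_S(x)-p(B)|>3\zeta\}$ contains every $x$ with $|p_B(x)-p(B)|>5\zeta$, and has size at most $2q/\zeta^2$. It is determined by $S$ and $p(B)$, so at most $(v+1)^{2\sigma q+1}=e^{O(q/\zeta)}$ such sets arise as $B$ varies. Each contains more than $\zeta q$ points of $H$ with probability at most $2^{2q/\zeta^2}h^{\zeta q}$. For small $h$, a union bound completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Let $\zeta=10^{-3}$ and $\lambda=19/20$, and take a small $h$ as in Lemma~\ref{container}. Independently, make each point \emph{heavy} with probability $h$, make it \emph{light} with probability $1-h/\lambda$, and otherwise delete it. Let $G$ be the bipartite graph between the remaining points and all lines, keeping every incidence at a heavy point and each incidence at a light point independently with probability $\lambda$. Then $G$ is $C_4$-free.

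Put $k=\lceil\lambda q+q^{2/3}\rceil$. With high probability, the heavy points satisfy Lemma~\ref{container}, all lines and light points have degree $(1+o(1))\lambda q$ and less than $k-1$, and $|G|=(2-h/19+o(1))v$. Fix such an outcome. Then
\[
d(G)=(1+o(1))\frac{\lambda q}{1-h/38}.
\]
Suppose $G$ contains a $K_k$-subdivision, with core set $B$. By the degree bounds, $B$ consists of heavy points. The subdivision has $k(k-1)$ edges at $B$, and every line meets at most two of them. Hence
\begin{equation}\label{need}
\sum_\ell\min\{|\ell\cap B|,2\}\ge k(k-1)>0.9q^2.
\end{equation}

Every $B'\subseteq B$ with $|B'|>\zeta q$ contains a point $x$ with $p_{B'}(x)\le p(B')+5\zeta$. For this point,
\[
p(B'\setminus\{x\})+5\zeta=p(B')+5\zeta+\frac{q+1}vp_{B'}(x)\le\Big(1+\frac1q\Big)(p(B')+5\zeta).
\]
Remove such points until at most $\zeta q$ remain, when the proportion of lines missed is at least $1-\zeta$. This shows that $p(B)\ge e^{-\lambda}-5\zeta-o(1)$. By Lemma~\ref{container} again, the number of lines meeting $B$ exactly once is
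\[
\sum_{x\in B}(q+1)p_B(x)\ge(k-\zeta q)(q+1)(p(B)-5\zeta)\ge(\lambda e^{-\lambda}-11\zeta-o(1))q^2.
\]
Subtracting this from $2(1-p(B))v$, the left side of~\eqref{need} is at most
\[
\big(2-(2+\lambda)e^{-\lambda}+21\zeta+o(1)\big)q^2<0.89q^2,
\]
a contradiction. Thus $\tcl(G)\le(1-h/38+o(1))d(G)$. By the prime number theorem, for each large $d$ we can choose a prime $q$ with $d\le d(G)\le(1+o(1))d$.
\end{proof}

\section{Concluding remarks}
For fixed $s$ and $t$, a constant larger than $\sqrt2$ in Theorem~\ref{main}(i) would improve F\"uredi's bound on the Tur\'an number of $K_{s,t}$, by the count in Corollary~\ref{sharp}. We do not determine $h_{s,t}(d)$ asymptotically for the fixed pairs with $s\ge3$ other than $(3,3)$.

The constant for $C_4$ also remains open. Lemma~\ref{large} shows that it is decided by graphs with $O(d^2)$ vertices: a $C_4$-free graph with no such subgraph of almost the same average degree has $\tcl(G)\ge(1-o(1))d$. The proof of Theorem~\ref{counter} suggests that the exact value depends on how well arcs and lines can be approximated inside prescribed subsets of projective planes. It would be interesting even to know whether $h_{2,2}(d)/d$ converges.

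\end{document}
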